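\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\let\eps=\varepsilon

\begin{document}

\title{Linear response for cusp maps from the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahsoun and Galatolo showed that expanding tent-like maps with a cusp admit linear response even when the perturbation moves the height of the cusp. This note gives a short proof of their theorem which uses neither a spectral gap nor spectral perturbation theory. We show that a continuous fixed point of the transfer operator cannot change sign, and we deduce linear response by the Fredholm alternative and a compactness argument. The proof does not need topological mixing, and it gives differentiability of the invariant density in $W^{1,1}$ as well as in $L^1$.
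\end{abstract}

\maketitle

\section{Introduction}

Let $T_\eps$, $\eps\ge0$, be a family of interval maps, each with a single absolutely continuous invariant probability measure. Its density $h_\eps$ determines the time averages along a set of orbits of positive Lebesgue measure, so it is natural to ask how $h_\eps$ reacts to a change of the parameter. One speaks of \emph{statistical stability} if $h_\eps\to h_0$, and of \emph{linear response} if, in a suitable norm,
\[
h_\eps=h_0+\eps\,\dot h+o(\eps).
\]

Ruelle \cite{R} established linear response for uniformly hyperbolic attractors. For piecewise expanding unimodal maps with bounded slope it can fail when the perturbation is not tangent to the topological class; see \cite{B1,BS} and the survey \cite{B2}. Bahsoun and Galatolo \cite{BG} discovered that this obstruction disappears if the slope blows up like $|x-c|^\beta$ at the turning point $c$, with $-1<\beta<-\frac34$.

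Their proof is spectral. Uniform Lasota--Yorke inequalities and a version of Hennion's theorem \cite{H} give quasi-compactness of the transfer operators $L_\eps$ on two Sobolev spaces. Topological mixing is used to determine the peripheral spectrum of $L_0$. The Keller--Liverani theorem \cite{KL} then carries the spectral gap over to $L_\eps$ and controls the resolvents. Oltiboev \cite{O} follows the same scheme in $W^{k,p}$. So do Oltiboev, Rakhimov and Ruziboev \cite{ORR}, who treat random maps with $-1<\beta<-\frac12$ and obtain response in $W^{1,1}$ when the height of the cusp is fixed. An explicit family with $\beta=-\frac12$ is studied in \cite{OV}, again through a spectral gap.

In this paper we prove the theorem of \cite{BG} without any of these three steps. The response formula requires only that we solve the equation $(I-L_\eps)u=q$. Expansion alone forces a nonzero, nonnegative, continuous fixed point of $L_\eps$ to be positive at $c$, and this gives uniqueness of solutions with mean zero. The Fredholm alternative turns uniqueness into existence, and a compact embedding turns it into a bound that is uniform in $\eps$. The only results we quote are textbook facts, stated in Subsection \ref{sub:classical}. The argument also shows that the mixing assumption can be dropped, and that the response holds in $W^{1,1}$ although the height of the cusp moves.

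Several ingredients are borrowed. The choice of spaces, the inequality \eqref{eq:LY} and the calculation of $q$ from the inverse branches come from \cite{BG}. The estimate which allows all $\beta<-\frac12$ is from \cite{ORR}. That paper also uses strong convergence of the operators on $W^{1,1}$ and, together with mixing, the positive and negative parts of a continuous fixed point. Growing an interval until it meets the turning point is the idea by which Li and Yorke \cite{LY} bound the number of invariant measures. The rank one correction of $I-L_\eps$ imitates the fundamental matrix of a Markov chain \cite{Ke}, and uniqueness in $L^1$ is obtained as in the mean ergodic theorem \cite{Y}. Lemma \ref{lem:bound} is a compactness--uniqueness argument of the kind familiar from elliptic equations.

Section \ref{sec:setting} contains the assumptions and the statement, and Section \ref{sec:proof} the proof. Section \ref{sec:example} checks the assumptions for a class of examples, and Section \ref{sec:remarks} closes with some remarks.

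\section{The family of maps and the main result}\label{sec:setting}

Fix $\delta>0$, $c\in(0,1)$ and $\beta\in(-1,-\frac12)$, and let $T_\eps:[0,1]\to[0,1]$, $\eps\in[0,\delta)$, be nonsingular for Lebesgue measure $m$. The transfer operator $L_\eps$ sends $f\in L^1$ to the density of $(T_\eps)_*(fm)$. It is positive, it preserves integrals, and $\|L_\eps f\|_1\le\|f\|_1$. All functions are real valued. We write $\|f\|_{W^{k,1}}=\sum_{i\le k}\|f^{(i)}\|_1$ and
\[
W^{1,1}_0=\Big\{f\in W^{1,1}:\int f\,dm=0\Big\}.
\]
We make the following assumptions, with constants $\theta>1$ and $K\ge1$ that do not depend on $\eps$.

\begin{enumerate}
\item[(H1)] $T_\eps$ is $C^3$ and injective on each of $[0,c)$ and $(c,1]$. Moreover $T_\eps(0)=T_\eps(1)=0$, and $T_\eps(x)$ has a limit $a_\eps$ as $x\to c$.
\item[(H2)] $|T_\eps'(x)|\ge\theta$ for $x\ne c$.
\item[(H3)] $|T_\eps'(x)|\ge K^{-1}|x-c|^\beta$ and $|T_\eps^{(i+1)}(x)|\le K|x-c|^{\beta-i}$ for $x\ne c$ and $i=0,1,2$.
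\item[(H4)] For each $f\in W^{2,1}$ the limit $\dot Lf=\lim_{\eps\to0}\eps^{-1}(L_\eps f-L_0f)$ exists in $W^{1,1}$.
\end{enumerate}

These are a subset of the assumptions of \cite{BG}, where $\beta<-\frac34$. Indeed (H1) is (A1)--(A3) of that paper, (H2) is (A4),\footnote{Assumption (A4) is printed with a supremum over $\eps$. It is used as a bound uniform in $\eps$ in the proof of \cite[Lemma 3]{BG}, and we read it in that way.} (H3) is (A8), and (H4) is the second half of (A9). We do not use topological mixing (A5), the asymptotics (A6) and (A7), or the first half of (A9). The following statement therefore contains \cite[Theorem 1]{BG}.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H4)}. For every $\eps\in[0,\delta)$ the map $T_\eps$ has exactly one invariant probability density $h_\eps\in L^1$, and $h_\eps\in W^{2,1}$. The operator $I-L_0$ is invertible on $W^{1,1}_0$, the function $q=\dot Lh_0$ belongs to this space, and
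\begin{equation}\label{eq:response}
h_\eps=h_0+\eps\,(I-L_0)^{-1}q+o(\eps)
\end{equation}
in $W^{1,1}$, hence also uniformly and in $L^1$. Furthermore,
\begin{equation}\label{eq:q}
q(x)=\begin{cases}L_0[A_0h_0'+B_0h_0](x)&\text{for }x\in[0,a_0),\\ 0&\text{for }x\in[a_0,1],\end{cases}
\end{equation}
where
\[
A_0=-\frac{\partial_\eps T_\eps}{T_\eps'}\bigg|_{\eps=0},\qquad
B_0=\bigg(\frac{\partial_\eps T_\eps\cdot T_\eps''}{(T_\eps')^2}-\frac{\partial_\eps T_\eps'}{T_\eps'}\bigg)\bigg|_{\eps=0}.
\]
\end{theorem}

In \eqref{eq:q} the operator is evaluated pointwise, as the usual weighted sum over the two preimages of $x$. We do not assume that the derivatives in $A_0$ and $B_0$ exist, since this follows from (H4); see Lemma \ref{lem:q}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has two parts. Subsection \ref{sub:fixed} concerns a single map: we invert $I-L_\eps$ on $W^{1,1}_0$ and construct $h_\eps$. In Subsection \ref{sub:response} we let $\eps$ tend to zero and obtain \eqref{eq:response} and \eqref{eq:q}.

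\subsection{Invertibility on $W^{1,1}$ and on $W^{2,1}$}\label{sub:fixed}

\subsubsection{Classical results}\label{sub:classical}
We use the following facts; see \cite[Theorem 6.6 and Section 8.2]{Br}.

\smallskip
\noindent\emph{Fredholm alternative.} If a bounded operator on a Banach space is injective and is the sum of an invertible operator and a compact one, then it is invertible.

\smallskip
\noindent\emph{Sobolev spaces on $[0,1]$.} The space $W^{1,1}$ consists of the absolutely continuous functions. It is closed under products, and $\|f\|_\infty\le\|f\|_{W^{1,1}}$. The inclusions $W^{2,1}\subset W^{1,1}\subset L^2$ are compact and have dense range.

\subsubsection{The transfer operator of a single map}
We fix $\eps$ and drop it from the notation until the end of Subsection \ref{sub:fixed}. Our aim is the following result.

\begin{proposition}\label{prop:fixed}
The operator $I-L$ is invertible on $W^{1,1}_0$. There is an invariant probability density $h\in W^{2,1}$, and every fixed point of $L$ in $L^1$ is a multiple of $h$.
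\end{proposition}

Put $w=1/T'$ and $w(c)=0$. Since $w'=-T''/(T')^2$ and $w''=2(T'')^2/(T')^3-T'''/(T')^2$, assumption (H3) gives $w^{(i)}(x)=O(|x-c|^{-\beta-i})$ for $i=0,1,2$, uniformly in $\eps$. As $-\beta>\frac12$, both $w$ and $ww'$ tend to zero at $c$, while $w'\in L^2$ and $(ww')'\in L^1$. Hence
\begin{equation}\label{eq:w}
w,\ ww'\in W^{1,1},\qquad \|w\|_\infty\le\lambda:=\theta^{-1}<1,\qquad \|w'\|_2\le M,
\end{equation}
with $M$ independent of $\eps$.

Let $g_0:[0,a)\to[0,c)$ and $g_1:[0,a)\to(c,1]$ be the inverse branches of $T$. The first is increasing and the second is decreasing. Extend them continuously by $g_0=g_1=c$ on $[a,1]$. Then, on all of $[0,1]$,
\begin{equation}\label{eq:L}
Lf=(wf)\circ g_0-(wf)\circ g_1 .
\end{equation}
Since $T^{-1}[x,1]=[g_0(x),g_1(x)]$ up to the point $c$, we also have
\begin{equation}\label{eq:intL}
\int_x^1Lf\,dm=\int_{g_0(x)}^{g_1(x)}f\,dm .
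\end{equation}

\begin{lemma}\label{lem:der}
For $k=1,2$ the operator $L$ is bounded on $W^{k,1}$, and
\begin{equation}\label{eq:der}
(Lf)^{(k)}=L\big(w^kf^{(k)}\big)+LR_kf
\end{equation}
with $R_k:W^{k,1}\to L^1$ compact. Moreover, for $f\in W^{1,1}$,
\begin{equation}\label{eq:LY}
\|(Lf)'\|_1\le\lambda\|f'\|_1+M\|f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\in L^1$ and $w\phi\in W^{1,1}$, then \eqref{eq:L} and \eqref{eq:intL} give
\begin{equation}\label{eq:key}
L\phi(x)=-\int_{g_0(x)}^{g_1(x)}(w\phi)'\,dm=-\int_x^1L\big((w\phi)'\big)\,dm .
\end{equation}
Thus $L\phi\in W^{1,1}$ and $(L\phi)'=L((w\phi)')$. By \eqref{eq:w} this applies to $\phi=f\in W^{1,1}$. If $f\in W^{2,1}$ it applies again to $\phi=(wf)'$, because then $w\phi=w^2f'+ww'f\in W^{1,1}$. We obtain \eqref{eq:der} with
\[
R_1f=w'f,\qquad R_2f=3ww'f'+(ww')'f .
\]
Now $\|R_1f\|_1\le M\|f\|_2$ and $\|R_2f\|_1\le4\|ww'\|_{W^{1,1}}\|f\|_{W^{1,1}}$. These bounds give \eqref{eq:LY} and the boundedness of $L$. Together with the compact inclusions they show that $R_1$ and $R_2$ are compact.
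\end{proof}

\begin{lemma}\label{lem:sign}
If $u$ is continuous and $Lu=u$, then $u\ge0$ or $u\le0$.
\end{lemma}

\begin{proof}
We have $|u|=|Lu|\le L|u|$, and both sides have the same integral. So $L$ fixes $|u|$, and hence the positive and negative parts $u^+$ and $u^-$. Let $v$ be one of these two functions. By \eqref{eq:L}, $Lv$ is continuous, so $Lv=v$ holds at every point, and
\[
v(T(y))\ge|w(y)|\,v(y)\qquad\text{for }y\ne c .
\]
Suppose that $v(c)=0$. Then every interval contained in $\{v>0\}$ avoids $c$, so $T$ maps it onto an interval in $\{v>0\}$ which is at least $\theta$ times as long. Lengths cannot grow indefinitely, so the relatively open set $\{v>0\}$ is empty. Since $u^+(c)=0$ or $u^-(c)=0$, one of $u^+$ and $u^-$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $k\in\{1,2\}$ and consider on $W^{k,1}$ the operator
\[
Pf=f-Lf+\int f\,dm ,
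\]
which preserves integrals. If $Pf=0$, then $\int f\,dm=0$ and $Lf=f$, so $f=0$ by Lemma \ref{lem:sign}. Thus $P$ is injective.

Let $J$ denote integration from $0$, and put $Sf=J^kL(w^kf^{(k)})$. In the equivalent norm $\sum_{i<k}|f^{(i)}(0)|+\|f^{(k)}\|_1$ we have $\|S\|\le\lambda^k<1$, so $I-S$ is invertible. By \eqref{eq:der}, the bounded operator $L-S-J^kLR_k$ takes values in the polynomials of degree less than $k$. Hence $L-S$ is compact, and so is $P-(I-S)$. By the Fredholm alternative, $P$ is invertible on $W^{k,1}$.

Take $k=1$. Since $P$ preserves integrals, it restricts to an invertible operator on $W^{1,1}_0$, where it equals $I-L$. Take $k=2$ and put $h=P^{-1}1\in W^{2,1}$. Then $\int h\,dm=1$, so $Lh=h$, and $h\ge0$ by Lemma \ref{lem:sign}.

Finally, let $u\in L^1$ be a fixed point. After subtracting a multiple of $h$ we may assume $\int u\,dm=0$. Then $u$ lies in the $L^1$-closure of $W^{1,1}_0=(I-L)W^{1,1}_0$, so we can write $u=f-Lf+r$ with $\|r\|_1$ as small as we like. Applying $\frac1n\sum_{i<n}L^i$ gives $\|u\|_1\le\frac2n\|f\|_1+\|r\|_1$ for every $n$. Therefore $u=0$.
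\end{proof}

\subsection{Derivation of the linear response}\label{sub:response}

The operators $L_\eps$ are uniformly bounded on $L^1$ and, by \eqref{eq:LY}, on $W^{1,1}$. By (H4) they converge to $L_0$ on $W^{2,1}$, which is dense in both spaces. Hence, as $\eps\to0$,
\begin{equation}\label{eq:strong}
\|L_\eps f-L_0f\|_X\to0\quad\text{for every }f\in X,\qquad X=L^1\text{ or }W^{1,1}.
\end{equation}

\begin{lemma}\label{lem:bound}
There is $C>0$ such that $\|u\|_{W^{1,1}}\le C\|(I-L_\eps)u\|_{W^{1,1}}$ for all sufficiently small $\eps$ and all $u\in W^{1,1}_0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$ and $u_n\in W^{1,1}_0$ of norm one with $(I-L_{\eps_n})u_n\to0$ in $W^{1,1}$. Along a subsequence, $u_n$ converges in $L^2$ to some $u$ of mean zero. By \eqref{eq:strong},
\[
\|L_{\eps_n}u_n-L_0u\|_1\le\|u_n-u\|_1+\|L_{\eps_n}u-L_0u\|_1\to0 .
\]
So $L_0u=u$, and $u=0$ by Proposition \ref{prop:fixed}. Now \eqref{eq:LY} gives
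\[
(1-\lambda)\|u_n'\|_1\le\|(u_n-L_{\eps_n}u_n)'\|_1+M\|u_n\|_2\to0 .
\]
Thus $u_n\to0$ in $W^{1,1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of the expansion \eqref{eq:response}]
Since $h_0\in W^{2,1}$, the functions $q_\eps=\eps^{-1}(L_\eps-L_0)h_0$ converge to $q$ in $W^{1,1}_0$, by (H4). Put $\dot h=(I-L_0)^{-1}q\in W^{1,1}_0$. From $L_\eps h_\eps=h_\eps$ and $L_0h_0=h_0$ we get
\[
(I-L_\eps)\Big(\frac{h_\eps-h_0}{\eps}-\dot h\Big)=(q_\eps-q)+(L_\eps-L_0)\dot h .
\]
The right side tends to zero in $W^{1,1}$ by \eqref{eq:strong}. Lemma \ref{lem:bound} then shows that $(h_\eps-h_0)/\eps\to\dot h$ in $W^{1,1}$.
\end{proof}

It remains to express $q$ in terms of the maps. This is the chain rule, once we know that the branches can be differentiated with respect to $\eps$.

\begin{lemma}\label{lem:q}
For $y\ne c$, the derivatives $\partial_\eps T_\eps(y)$ and $\partial_\eps T_\eps'(y)$ exist at $\eps=0$, and $q$ is given by \eqref{eq:q}.
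\end{lemma}

\begin{proof}
Write $g_{j,\eps}$ for the inverse branches of $T_\eps$, and $g_j=g_{j,0}$. Apply (H4) and \eqref{eq:intL} to $f(y)=1$ and to $f(y)=2y$. This shows that $g_{1,\eps}-g_{0,\eps}$ and $g_{1,\eps}^2-g_{0,\eps}^2$ are differentiable at $\eps=0$ in $C^1[0,1]$. Let $0<b<a_0$. Since $g_1-g_0>0$ on $[0,b]$, the quotient $g_{1,\eps}+g_{0,\eps}$ is differentiable at $\eps=0$ in $C^1[0,b]$. So there are $\gamma_0,\gamma_1\in C^1[0,b]$ with
\begin{equation}\label{eq:g}
g_{j,\eps}=g_j+\eps\gamma_j+o(\eps)\quad\text{in }C^1[0,b].
\end{equation}

Let $x\in[0,b)$, $y=g_j(x)$ and $x_\eps=T_\eps(y)$. Every $y\neq c$ arises in this way for some $b$. By \eqref{eq:g} and the monotonicity of the branches, $x_\eps\to x$. Evaluating \eqref{eq:g} and its derivative at $x_\eps$, we find
\[
g_j(x)=g_j(x_\eps)+\eps\gamma_j(x)+o(\eps),\qquad
\frac1{T_\eps'(y)}=g_j'(x_\eps)+\eps\gamma_j'(x)+o(\eps).
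\]
Here $g_j'(x)=1/T_0'(y)\ne0$ and $g_j''(x)=-T_0''(y)/T_0'(y)^3$. The first relation shows that $x_\eps=T_\eps(y)$ is differentiable at $\eps=0$, and the second then shows the same for $T_\eps'(y)$. Comparing the terms of order $\eps$ gives
\[
\gamma_j(x)=A_0(y),\qquad \gamma_j'(x)=B_0(y)\,g_j'(x).
\]
Convergence in $W^{1,1}$ implies pointwise convergence, so $q(x)$ is the derivative at $\eps=0$ of $L_\eps h_0(x)=\sum_j(-1)^jh_0(g_{j,\eps}(x))\,g_{j,\eps}'(x)$. As $h_0\in C^1$, we obtain on $[0,a_0)$
\[
q=\sum_{j=0,1}(-1)^j\big[(h_0'\circ g_j)\,\gamma_j\,g_j'+(h_0\circ g_j)\,\gamma_j'\big]=L_0[A_0h_0'+B_0h_0].
\]

By (H3), $a_\eps=T_\eps(y)+O(|y-c|^{1+\beta})$ uniformly in $\eps$. Since $T_\eps(y)\to T_0(y)$ for each $y\ne c$, it follows that $a_\eps\to a_0$. Now $L_\eps h_0$ vanishes on $[a_\eps,1]$, so $q$ vanishes on $(a_0,1]\cup\{1\}$, and by continuity on $[a_0,1]$.
\end{proof}

Proposition \ref{prop:fixed}, the expansion \eqref{eq:response} and Lemma \ref{lem:q} together prove Theorem \ref{thm:main}.

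\section{A family of maps satisfying (H1)--(H4)}\label{sec:example}

Let $T_0$ be any map satisfying (H1)--(H3), and lower its cusp by setting $T_\eps=(1-\eps)T_0$. For small $\delta$ the family satisfies (H1)--(H3), after adjusting $\theta$ and $K$.

To check (H4), let $f\in W^{2,1}$ and $\varphi=L_0f$. Formula \eqref{eq:key}, applied to $f$ and to $(wf)'$, gives $\varphi(1)=\varphi'(1)=0$. So the extension of $\varphi$ by zero belongs to $W^{2,1}(0,\infty)$, and $\psi=(x\varphi)'$ belongs to $W^{1,1}(0,\infty)$. With $s=(1-\eps)^{-1}$ we have
\[
L_\eps f(x)-L_0f(x)=s\varphi(sx)-\varphi(x)=\int_1^s\psi(tx)\,dt .
\]
Dilations act continuously on $L^1(0,\infty)$, so $t\mapsto\psi(t\,\cdot)$ is continuous in $W^{1,1}$. Hence (H4) holds with $\dot Lf=\psi$, and Theorem \ref{thm:main} applies with $q=(xh_0)'$.

For instance, one may take
\[
T_0(x)=a_0\Big(1-\tfrac34|2x-1|-\tfrac14|2x-1|^{1+\beta}\Big),\qquad \tfrac23<a_0\le1 .
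\]
The example of \cite[Section 4]{BG} is the case $a_0=1$, $\beta=-\frac78$. For $a_0<1$ the proper subinterval $[T_0(a_0),a_0]$ is invariant, so $T_0$ is not topologically mixing on $[0,a_0]$.

\section{Concluding remarks}\label{sec:remarks}

The regularizing effect of the cusp found in \cite{BG} is contained in \eqref{eq:w}: although $T'$ changes sign at $c$, neither $w=1/T'$ nor $ww'$ has a jump there. For a tent map with bounded slope $w$ jumps at $c$, and $Lf$ in general jumps at $a$ if $a<1$. For a square root cusp $w$ is continuous but $ww'$ jumps. Accordingly, $L$ need not preserve $W^{2,1}$ when $\beta=-\frac12$ and $a<1$, as shown in \cite{OV}.

The spectral approach gives information which is not part of Theorem \ref{thm:main} and which we do not recover. Under the mixing assumption it yields a uniform spectral gap, hence exponential decay of correlations and convergence of the series $\sum_nL_0^nq$ to $(I-L_0)^{-1}q$. The proof above shows that the existence of the response and its formula do not depend on these properties.

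\end{document}
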